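\documentclass{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\new}{\mathord{\reflectbox{\textup{\textsf{N}}}}}
\newcommand{\fresh}{\mathrel{\#}}
\newcommand{\eq}{\approx}
\newcommand{\seq}{\Rightarrow}
\newcommand{\imp}{\supset}
\newcommand{\sw}[2]{(#1\;#2)\cdot}
\newcommand{\abs}[1]{\langle #1\rangle}
\newcommand{\Aa}{\mathsf{a}}
\newcommand{\NLs}{\mathit{NL}^{\seq}}
\newcommand{\INLs}{\mathit{INL}^{\seq}}
\newcommand{\Rule}[3]{\dfrac{#2}{#3}\;{#1}}

\title{A Short Proof of Cut-Elimination for Nominal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

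\begin{document}
\maketitle

\begin{abstract}
Cheney's sequent calculus for nominal logic handles the fresh-name
quantifier by recording freshness in the typing context. Its rules are
simple, but its cut-elimination theorem has rested on a long chain of
transformations of derivations.

We prove the theorem without transforming any derivation. A fixed search
procedure either finds a cut-free derivation or describes a first-order
countermodel. The one nominal fact needed is that swapping two names is an
automorphism. The method also covers the intuitionistic calculus, and
consistency and equivalence with Pitts' axioms follow from it.
\end{abstract}

\section{Introduction}

Pitts' nominal logic~\cite{pitts} describes syntax with binders by means of
an operation that swaps two names and a relation saying that a name is fresh
for a value. Its quantifier $\new$, due to Gabbay and Pitts~\cite{gp},
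asserts a property of a fresh name, and it makes no difference which fresh
name is taken.

Cheney~\cite{cheney05,cheney} gave a sequent calculus $\NLs$ for this logic
in which both rules for $\new$ just declare a new name. The central theorem
of~\cite{cheney} is that cuts can be effectively eliminated from $\NLs$. Its
proof first establishes weakening, context weakening, substitution, two
equivariance rules, exchange of fresh names, general initial sequents,
inversion and contraction. Several of these steps increase the height of a
derivation, so a second measure, logical height, has to be carried through
them. A double induction then removes a cut, with the first-order cases
taken from the literature.

In this article we prove the same theorem, for the same rules, with none of
these lemmas and no cut reductions. We show that the calculus with cut is
sound, and the calculus without cut complete, for ordinary first-order
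models of the axioms. The whole proof is in Sections~\ref{sec:sem}
and~\ref{sec:cut}. Beyond the definition of first-order truth and its
invariance under isomorphisms and quotients, it uses only K\"onig's lemma.

\section{Background}

\subsection{Pitts' axiomatization}\label{sec:axioms}

The types are $\tau ::= \delta \mid \nu \mid \abs{\nu}\tau$, where $\delta$
is a data type and $\nu$ a name type. For all $\nu$ and $\tau$, a signature
has function symbols for swapping, $\sw{a}{b}t:\tau$, and abstraction,
$\abs{a}t:\abs{\nu}\tau$, and relation symbols for equality, $t\eq u$, and
freshness, $a\fresh t$. Here $a,b:\nu$ and $t,u:\tau$. There may be further
relation symbols, and further constants and function symbols with values in
data types.

\begin{figure}[tb]
\[
\begin{array}{ll@{\qquad}ll}
({\eq}R) & t\eq t &
({\eq}S) & t\eq u\wedge P[t/x]\imp P[u/x]\\
(S_1) & \sw{a}{a}t\eq t &
(F_1) & a\fresh t\wedge b\fresh t\imp \sw{a}{b}t\eq t\\
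(S_2) & \sw{a}{b}\sw{a}{b}t\eq t &
(F_2) & a\fresh b\quad(a,b\text{ of different name types})\\
(S_3) & \sw{a}{b}a\eq b &
(F_3) & a\fresh a\imp\bot\\
(E_1) & \sw{a}{b}c\eq c &
(F_4) & a\fresh b\vee a\eq b\\
(E_2) & \sw{a}{b}f(\bar t)\eq f(\sw{a}{b}\bar t) &
(A_1) & a\fresh u\wedge t\eq\sw{a}{b}u\imp\abs{a}t\eq\abs{b}u\\
(E_3) & p(\bar t)\imp p(\sw{a}{b}\bar t) & & \\
(A_2) & \multicolumn{3}{l}{\abs{a}t\eq\abs{b}u\imp
 (a\eq b\wedge t\eq u)\vee(a\fresh u\wedge t\eq\sw{a}{b}u)}
\end{array}
\]
\hrule
\caption{Quantifier-free axioms. Here $a,b,t,u$ are terms, $P$ is an atom,
$c$ is a constant, and $f,p$ are any function and relation symbols, the
built-in ones included.}\label{fig:axioms}
\end{figure}

By the \emph{basic axioms} we mean the universal closures of the formulas in
Figure~\ref{fig:axioms}, together with
\[
(F)\ \ \forall\bar x.\,\exists a{:}\nu.\;a\fresh\bar x
\qquad\qquad
(A_3)\ \ \forall y{:}\abs{\nu}\tau.\,\exists a{:}\nu.\,\exists x{:}\tau.\;
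y\eq\abs{a}x,
\]
where $a\fresh\bar x$ is the conjunction of the $a\fresh x_i$. Up to a
regrouping checked in Section~\ref{sec:equiv}, Pitts' system $\mathit{NL}$
is classical first-order logic with the basic axioms and the scheme
\[
(Q)\ \ \forall\bar x.\,\bigl(\new a{:}\nu.\phi\leftrightarrow
\exists a{:}\nu.(a\fresh\bar x\wedge\phi)\bigr),
\]
in which $\bar x$ includes the free variables of $\new a{:}\nu.\phi$.

\subsection{Gentzen systems}

Gabbay~\cite{gabbay} gave a natural deduction system for $\new$, and Gabbay
and Cheney~\cite{gc} a sequent calculus. Their rules refer to decompositions
of formulas called slices. Cheney replaced slices by contexts, first in an
intuitionistic calculus~\cite{cheney05} and then in the calculi studied
here~\cite{cheney}. He turned the axioms into rules by the method of Negri
and von Plato~\cite{nvp}. These works obtain normalization or
cut-elimination by rewriting derivations. So does the work of Dowek and
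Gabbay~\cite{dg} on the related permissive-nominal logic.

Completeness theorems for nominal logics appear
in~\cite{cheney06,gabbay,dg}, separately from cut-elimination. Nominal logic
is incomplete for its intended, finitely supported
models~\cite{pitts,cheney06}, so we put no support condition on ours.

Our ingredients are old. Reading a countermodel off a failed search goes
back to Beth, Hintikka and Sch\"utte. See Smullyan~\cite{smullyan} for the
first-order case and Negri~\cite{negri} for calculi with nonlogical rules.
Lemmas~\ref{lem:any} and~\ref{lem:terms}(1) are semantic forms of facts
proved by Pitts~\cite[Props.~3 and~4]{pitts}. The space of paths in
Section~\ref{sec:int} adapts Beth's semantics; see~\cite{tvd}. Our
contribution is to observe that these ingredients suffice for $\NLs$ as it
stands. The rules for $\new$ consume their principal formula, which is what
makes contraction laborious to prove syntactically. A search loses nothing
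by this, because in a model the instance at a single fresh name already
decides the formula.

Section~\ref{sec:calc} recalls the calculus and proves cut-elimination.
Section~\ref{sec:app} draws consequences, and Section~\ref{sec:concl} sums
up.

\section{Sequent Calculus}\label{sec:calc}

\subsection{Syntax}

The syntax and rules are those of~\cite{cheney}. A \emph{parameter} $\omega$
is a variable $x$ or a name-symbol $\Aa$. Terms are built from parameters,
constants and function symbols. Formulas are built from atoms $p(\bar t)$ by
$\top,\bot,\wedge,\vee,\imp$ and the binders $\forall x{:}\tau$,
$\exists x{:}\tau$ and $\new\Aa{:}\nu$. They are taken up to renaming of
bound parameters. A \emph{context}
\[
\Sigma ::= \cdot \mid \Sigma,x{:}\tau \mid \Sigma\#\Aa{:}\nu
\]
declares distinct parameters. The set $|\Sigma|$ consists of the atoms
$\Aa\fresh t$ such that $\Sigma$ has an initial segment
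$\Sigma'\#\Aa{:}\nu$ and $t$ is well typed in $\Sigma'$. In a \emph{sequent}
$\Sigma;\Gamma\seq\Delta$, both $\Gamma$ and $\Delta$ are finite multisets
of formulas well typed in $\Sigma$.

A derivation involves only finitely many base types and symbols, and we can
work in the signature they generate. We therefore assume, without loss, that
the signature is countable and effectively given.

\subsection{The Rules}

Figure~\ref{fig:rules} shows the cut-free rules of $\NLs$. The last four are
called \emph{nonlogical}. There is one instance of $Ax$ for each instance
$\bigwedge\bar P\imp\bigwedge\bar Q_1\vee\dots\vee\bigwedge\bar Q_k$ of an
axiom in Figure~\ref{fig:axioms}. The list $\bar P$ may be empty, and $k=0$
for $F_3$. Weakening and contraction are not rules. A sequent is
\emph{derivable} if it can be obtained from these rules and
\[
\Rule{\mathit{cut}.}{\Sigma;\Gamma\seq\phi,\Delta\qquad
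\Sigma;\Gamma',\phi\seq\Delta'}{\Sigma;\Gamma,\Gamma'\seq\Delta,\Delta'}
\]

\begin{figure}[tb]
\begin{gather*}
\Rule{\mathit{hyp}}{}{\Gamma,p(\bar t)\seq p(\bar t),\Delta}\qquad
\Rule{{\bot}L}{}{\Gamma,\bot\seq\Delta}\qquad
\Rule{{\top}R}{}{\Gamma\seq\top,\Delta}\\[4pt]
\Rule{{\wedge}L}{\Gamma,\phi,\psi\seq\Delta}{\Gamma,\phi\wedge\psi\seq\Delta}
\qquad
\Rule{{\wedge}R}{\Gamma\seq\phi,\Delta\quad\Gamma\seq\psi,\Delta}
 {\Gamma\seq\phi\wedge\psi,\Delta}\\[4pt]
\Rule{{\vee}L}{\Gamma,\phi\seq\Delta\quad\Gamma,\psi\seq\Delta}
 {\Gamma,\phi\vee\psi\seq\Delta}\qquad
\Rule{{\vee}R}{\Gamma\seq\phi,\psi,\Delta}{\Gamma\seq\phi\vee\psi,\Delta}
\\[4pt]
\Rule{{\imp}L}{\Gamma\seq\phi,\Delta\quad\Gamma,\psi\seq\Delta}
 {\Gamma,\phi\imp\psi\seq\Delta}\qquad
\Rule{{\imp}R}{\Gamma,\phi\seq\psi,\Delta}{\Gamma\seq\phi\imp\psi,\Delta}
\\[4pt]
\Rule{{\forall}L}{\Sigma\vdash t:\tau\quad
 \Sigma;\Gamma,\forall x{:}\tau.\phi,\phi[t/x]\seq\Delta}
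 {\Sigma;\Gamma,\forall x{:}\tau.\phi\seq\Delta}\qquad
\Rule{{\forall}R}{\Sigma,x{:}\tau;\Gamma\seq\phi,\Delta}
 {\Sigma;\Gamma\seq\forall x{:}\tau.\phi,\Delta}\\[4pt]
\Rule{{\exists}L}{\Sigma,x{:}\tau;\Gamma,\phi\seq\Delta}
 {\Sigma;\Gamma,\exists x{:}\tau.\phi\seq\Delta}\qquad
\Rule{{\exists}R}{\Sigma\vdash t:\tau\quad
 \Sigma;\Gamma\seq\exists x{:}\tau.\phi,\phi[t/x],\Delta}
 {\Sigma;\Gamma\seq\exists x{:}\tau.\phi,\Delta}\\[4pt]
\Rule{\new L}{\Sigma\#\Aa{:}\nu;\Gamma,\phi\seq\Delta}
 {\Sigma;\Gamma,\new\Aa{:}\nu.\phi\seq\Delta}\qquad
\Rule{\new R}{\Sigma\#\Aa{:}\nu;\Gamma\seq\phi,\Delta}
 {\Sigma;\Gamma\seq\new\Aa{:}\nu.\phi,\Delta}\\[10pt]
\Rule{Ax}{\Gamma,\bar P,\bar Q_1\seq\Delta\quad\cdots\quad
 \Gamma,\bar P,\bar Q_k\seq\Delta}{\Gamma,\bar P\seq\Delta}\qquad
\Rule{F}{\Sigma\#\Aa{:}\nu;\Gamma\seq\Delta}{\Sigma;\Gamma\seq\Delta}\\[4pt]
\Rule{A_3}{\Sigma\vdash t:\abs{\nu}\tau\quad
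 \Sigma,y{:}\nu,x{:}\tau;\Gamma,t\eq\abs{y}x\seq\Delta}
 {\Sigma;\Gamma\seq\Delta}\qquad
\Rule{\Sigma\#}{(\Aa\fresh t)\in|\Sigma|\quad
 \Sigma;\Gamma,\Aa\fresh t\seq\Delta}{\Sigma;\Gamma\seq\Delta}
\end{gather*}
\hrule
\caption{The rules of $\NLs$. An omitted context is the same throughout the
rule. Parameters added to $\Sigma$ must not already occur in it.}
\label{fig:rules}
\end{figure}

\subsection{Semantic Properties}\label{sec:sem}

A \emph{model} is a many-sorted first-order structure satisfying the basic
axioms. Sorts may be empty, and $\eq$ need not be the identity. However,
${\eq}R$ and ${\eq}S$ make $\eq$ a congruence, and dividing by it changes no
truth values.

A \emph{valuation} $\rho$ of a context gives each declared parameter a value
of its type, so name-symbols are treated just like variables. We write
$\rho(t)$ for the value of a term. We define $\rho\models\phi$ as in
first-order logic, reading
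\[
\new\Aa{:}\nu.\phi\qquad\text{as}\qquad
\exists\Aa{:}\nu.(\Aa\fresh\bar\omega\wedge\phi),
\]
where $\bar\omega$ lists exactly the free parameters of
$\new\Aa{:}\nu.\phi$. Thus each formula has a first-order expansion with the
same free parameters. We write $n\fresh\rho$ if the element $n$ is fresh for
every value of $\rho$. By $(F)$, each name type contains such an element.

\begin{lemma}[Some/any]\label{lem:any}
Let $n:\nu$ be fresh for the values under $\rho$ of the free parameters of
$\new\Aa{:}\nu.\phi$. Then $\rho\models\new\Aa{:}\nu.\phi$ if and only if
$\rho[\Aa\mapsto n]\models\phi$.
\end{lemma}
\begin{proof}
From right to left, $n$ is a witness. Conversely, let $m$ be a witness. We
may restrict $\rho$ to the free parameters and assume that $\eq$ is the
identity. The map $d\mapsto\sw{m}{n}d$ is an involution by $S_2$, and so an
automorphism by $E_1$--$E_3$. It fixes the values of $\rho$ by $F_1$ and
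sends $m$ to $n$ by $S_3$. It therefore carries
$\rho[\Aa\mapsto m]\models\phi$ to $\rho[\Aa\mapsto n]\models\phi$.
\end{proof}

\begin{lemma}\label{lem:terms}
Let $t$ be a term whose parameters have values under $\rho$.
\begin{enumerate}
\item If $n\fresh\rho$, then $n\fresh\rho(t)$.
\item $\rho\models\phi[t/x]$ if and only if
$\rho[x\mapsto\rho(t)]\models\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\nu$ be the type of $n$. By $(F)$, some element of type $\nu$ is
fresh for both $\rho$ and $\rho(t)$. Hence
$\rho\models\new\Aa{:}\nu.\,\Aa\fresh t$, where $\Aa$ is new. Now apply
Lemma~\ref{lem:any} to $n$.

(2) Use induction on $\phi$. The first-order cases follow directly from the
truth clauses. For $\new\Aa{:}\nu.\psi$ with $\Aa$ new, choose $n:\nu$ fresh
for $\rho$ and $\rho(t)$. Lemma~\ref{lem:any}, applied to each side, turns
the claim into the induction hypothesis for $\psi$ and $\rho[\Aa\mapsto n]$.
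\end{proof}

\begin{definition}
A valuation $\rho$ of $\Sigma$ \emph{refutes} $\Sigma;\Gamma\seq\Delta$ if
it makes all of $\Gamma$ true and all of $\Delta$ false, and
$\rho(\Aa)\fresh\rho(\omega)$ whenever $\Sigma$ declares the name-symbol
$\Aa$ after $\omega$. A sequent is \emph{valid} if no valuation in any model
refutes it.
\end{definition}

\begin{lemma}[Soundness]\label{lem:sound}
Every derivable sequent is valid.
\end{lemma}
\begin{proof}
It suffices to show that if $\rho$ refutes the conclusion of a rule, then
some extension of $\rho$ refutes a premise. (For a rule without premises,
this says that there is no such $\rho$.)

For $\mathit{hyp}$, the propositional rules, $Ax$ and $\mathit{cut}$, this
is immediate with $\rho$ itself. For ${\forall}L$ and ${\exists}R$, use
Lemma~\ref{lem:terms}(2). For $\Sigma\#$, apply Lemma~\ref{lem:terms}(1) to
the restriction of $\rho$ to the parameters declared before $\Aa$. For
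${\forall}R$, ${\exists}L$ and $A_3$, extend $\rho$ by witnesses; declaring
a variable adds no freshness requirement. For $F$, $\new L$ and $\new R$,
take $\rho[\Aa\mapsto n]$ with $n\fresh\rho$, and in the last two cases use
Lemma~\ref{lem:any}.
\end{proof}

\subsection{Cut-Elimination}\label{sec:cut}

A \emph{task} is a rule of Figure~\ref{fig:rules} with a choice of all its
data (formulas, terms, types, axiom instance) except $\Sigma,\Gamma,\Delta$
and the newly declared parameters. A task \emph{applies} to a sequent if
that sequent is the conclusion of a corresponding rule instance. The
premises are then determined by taking the first unused parameters as the
new ones. Fix a computable list $T_0,T_1,\dots$ in which every task occurs
infinitely often.

A \emph{path} is an infinite sequence of sequents
$\Sigma_i;\Gamma_i\seq\Delta_i$ in which each step either repeats the
sequent or \emph{performs} an applicable task, by passing to one of its
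premises. The path is \emph{fair} to a task provided that, if the task
applies from some stage onwards, it is performed infinitely often. Put
$L=\bigcup_i\Gamma_i$ and $R=\bigcup_i\Delta_i$. Along a path, contexts only
grow and atoms are never removed.

The \emph{term structure} of a path consists of the terms that are well
typed in some $\Sigma_i$. Function symbols act by forming terms, and
$p(\bar t)$ holds if and only if it belongs to $L$. In this structure,
``true'' and ``false'' refer to the valuations $\omega\mapsto\omega$.

\begin{lemma}[Term model]\label{lem:model}
If a path is fair to all nonlogical tasks, then $|\Sigma_i|\subseteq L$ for
every $i$, and the term structure is a model.
\end{lemma}
\begin{proof}
The $\Sigma\#$ task for a member of $|\Sigma_i|$ applies from stage $i$
onwards, so $|\Sigma_i|\subseteq L$. Any finitely many terms $\bar t$ are
well typed in a single $\Sigma_i$. A later step performs $F$ at any given
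name type, declaring some $\Aa$, and then the atoms $\Aa\fresh\bar t$ lie in
$L$. This proves $(F)$. Likewise the rule $A_3$ supplies the witnesses for
$(A_3)$.

The axioms of Figure~\ref{fig:axioms} are closed under substitution, so it
remains to show that each instance is true. If its hypotheses $\bar P$ lie
in $L$, its task applies from some stage onwards, and so some $\bar Q_j$
lies in $L$. Since antecedents are multisets, this step needs two copies of
an atom that $\bar P$ lists twice, as can happen in ${\eq}S$ and $F_1$.
Those copies do appear. The atom contains a term $t$, the task ${\eq}R$
supplies arbitrarily many copies of $t\eq t$, and ${\eq}S$ for $t\eq t$ then
duplicates the atom.
\end{proof}

\begin{lemma}[Truth]\label{lem:truth}
If a path is fair to all tasks, then in its term model every formula in $L$
is true and every formula in $R$ is false.
\end{lemma}
\begin{proof}
Use induction on the number of connectives and quantifiers, counting $\new$
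as one. A task without premises cannot be performed on a path. By fairness,
therefore, $\bot\notin L$, $\top\notin R$, and no atom is in both $L$ and
$R$. This settles atoms, $\top$ and $\bot$.

Any other formula stays on its side of the sequent until its rule is
performed on it, and by fairness this happens.
\begin{itemize}
\item For $\wedge$, $\vee$ and $\imp$, the induction hypothesis applies to
the components in the chosen premise. The truth table then gives the claim.
\item For $\exists$ in $L$ or $\forall$ in $R$, the new variable is a
witness or a counterexample, respectively.
\item A formula $\forall x{:}\tau.\phi$ in $L$, or $\exists x{:}\tau.\phi$
in $R$, is never removed. So $\phi[t/x]$ appears on the same side for every
element $t$ of type $\tau$, and Lemma~\ref{lem:terms}(2) gives the claim.
\item For $\new\Aa{:}\nu.\phi$ on either side, some step passes from
$\Sigma_i$ to $\Sigma_i\#\Aa{:}\nu$ and puts $\phi$ on that side. Each free
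parameter $\omega$ of $\new\Aa{:}\nu.\phi$ is declared in $\Sigma_i$, so
$\Aa\fresh\omega$ belongs to $|\Sigma_{i+1}|\subseteq L$. By
Lemma~\ref{lem:any}, $\new\Aa{:}\nu.\phi$ has the same truth value as
$\phi$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}[Cut-elimination]\label{thm:main}
A sequent is derivable in $\NLs$ if and only if it is valid, if and only if
it has a cut-free derivation. An algorithm produces a cut-free derivation of
each derivable sequent.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:sound}, it suffices to compute a cut-free derivation of a
valid sequent $S$. Grow a tree from the root $S$, one level at a time. If
$T_i$ applies to a node at depth $i$, the children of that node are the
premises of $T_i$. Otherwise its only child is a copy of itself.

An infinite branch would be a path fair to all tasks. By
Lemmas~\ref{lem:model} and~\ref{lem:truth}, the valuation
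$\omega\mapsto\omega$ in its term model would refute $S$. So there is no
infinite branch, and by K\"onig's lemma the construction stops with a finite
tree. Its leaves are conclusions of rules without premises. Deleting the
copies leaves a cut-free derivation of $S$.
\end{proof}

\begin{remark}
The algorithm is deterministic and never backtracks. It builds a new
derivation from the end-sequent, whereas the algorithm of~\cite{cheney}
rewrites the given one. We obtain neither local reduction steps nor a bound
on the size of the result. Neither is part of the theorem as stated there.
\end{remark}

\subsection{Intuitionistic calculus}\label{sec:int}

The calculus $\INLs$ of~\cite{cheney} differs from $\NLs$ in three rules:
\[
\Rule{{\imp}L}{\Gamma,\phi\imp\psi\seq\phi\quad\Gamma,\psi\seq\Delta}
 {\Gamma,\phi\imp\psi\seq\Delta}\qquad
\Rule{{\imp}R}{\Gamma,\phi\seq\psi}{\Gamma\seq\phi\imp\psi,\Delta}\qquad
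\Rule{{\forall}R.}{\Sigma,x{:}\tau;\Gamma\seq\phi}
 {\Sigma;\Gamma\seq\forall x{:}\tau.\phi,\Delta}
\]
These rules can discard $\Delta$, so we use a space of paths in place of a
single one.

A \emph{topological model} is a family of models $M_\alpha$, indexed by the
points of a space, with the following property. Whenever a fact of the form
``$d$ is an element of type $\tau$'', ``$f(\bar d)=e$'' or ``$p(\bar d)$''
holds at $\alpha$, it holds \emph{near} $\alpha$, that is, throughout some
neighbourhood of $\alpha$. Here constants count as function symbols. Truth
at $\alpha$ is defined by the classical clauses in $M_\alpha$, with $\new$
read as before and with two exceptions:
\begin{itemize}
\item $\alpha,\rho\models\phi\imp\psi$ if, for all $\beta$ near $\alpha$,
$\beta,\rho\models\phi$ implies $\beta,\rho\models\psi$;
\item $\alpha,\rho\models\forall x{:}\tau.\phi$ if
$\beta,\rho[x\mapsto d]\models\phi$ for all $\beta$ near $\alpha$ and all
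$d:\tau$ in $M_\beta$.
\end{itemize}
By induction on first-order formulas, truth is \emph{open}: what is true at
$\alpha$ is true near $\alpha$. ``False'' means ``not true''. A sequent is
\emph{topologically valid} if no valuation refutes it at any point of any
topological model.

\begin{lemma}\label{lem:isound}
Lemmas~\ref{lem:any} and~\ref{lem:terms} hold at each point of a topological
model. Every sequent derivable in $\INLs$ is topologically valid.
\end{lemma}
\begin{proof}
For Lemma~\ref{lem:any} we need only check that swapping $m$ and $n$
preserves truth. Call $\rho$ and $\rho'$ \emph{linked} at $\alpha$ if
$\rho'(\omega)\eq\sw{m}{n}\rho(\omega)$ in $M_\alpha$ for each $\omega$ in
their common finite domain. This relation is symmetric by $S_2$, and it
preserves atoms by $E_1$--$E_3$. It persists near $\alpha$, and it extends
to $\rho[x\mapsto d]$ and $\rho'[x\mapsto\sw{m}{n}d]$. By induction on
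first-order formulas, linked valuations satisfy the same formulas at
$\alpha$. Lemma~\ref{lem:terms} follows as before, since the value of a term
is locally constant.

For the unchanged rules, the proof of Lemma~\ref{lem:sound} works at a fixed
point. So it does for ${\imp}L$: the left premise is refuted if $\phi$ is
false, and the right premise otherwise. Suppose the conclusion of ${\imp}R$
or ${\forall}R$ is refuted at $\alpha$. Then $\Gamma$ and the finitely many
freshness requirements hold throughout a neighbourhood of $\alpha$. That
neighbourhood contains a counterexample to the clause for the principal
formula, and this counterexample refutes the premise.
\end{proof}

\begin{theorem}\label{thm:int}
A sequent is derivable in $\INLs$ if and only if it is topologically valid,
if and only if it has a cut-free derivation. Such a derivation can be
computed.
\end{theorem}
\begin{proof}
Call a sequent \emph{unprovable} if it has no cut-free derivation. By
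Lemma~\ref{lem:isound}, it suffices to refute each unprovable sequent $S$.
The last claim then follows by enumerating cut-free derivations.

Define tasks and paths using the rules of $\INLs$. A \emph{jump} is a step
to the premise of ${\imp}R$ or ${\forall}R$, or to the left premise of
${\imp}L$. The \emph{default} step at stage $i$ performs $T_i$ by passing,
without a jump, to an unprovable premise (the leftmost, if there is a
choice). If this is impossible, it repeats the sequent.

Let $X$ be the set of paths from $S$ that consist of unprovable sequents and
take the default step at all but finitely many stages. Any finite sequence
of steps from $S$ through unprovable sequents extends, by default steps, to
a member of $X$. A basic neighbourhood of $\alpha\in X$ consists of the
members of $X$ that share a given initial segment with $\alpha$. Let
$L_\alpha$ collect all the antecedents of $\alpha$. Let $R_\alpha$ collect
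its succedents after the last jump, or all of them if there is no jump.

An unprovable conclusion always has an unprovable premise. Hence $\alpha$ is
fair to all tasks except possibly those of the three changed rules. Jumps
remove nothing from antecedents, so Lemma~\ref{lem:model} gives a term model
$M_\alpha$. Each element and each atomic fact of $M_\alpha$ is supplied by
an initial segment of $\alpha$. These models therefore form a topological
model.

We show by induction on formulas, for all $\alpha$ at once, that members of
$L_\alpha$ are true at $\alpha$ and members of $R_\alpha$ are false there.
The cases are those of Lemma~\ref{lem:truth}, except for $\imp$ and
$\forall$.
\begin{itemize}
\item Let $\phi\imp\psi$ or $\forall x{:}\tau.\phi$ be in $R_\alpha$. It
then occurs in all late succedents of $\alpha$. At any late stage we may
jump to the premise of its rule, which is unprovable, and continue by
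default. This gives points $\beta$ arbitrarily near $\alpha$ with
$\phi\in L_\beta$ and $\psi\in R_\beta$, or, respectively, with
$\phi[y/x]\in R_\beta$ for some variable $y$. So the formula is false at
$\alpha$.
\item Let $\forall x{:}\tau.\phi$ be in $L_\alpha$. It is in $L_\beta$ for
all $\beta$ near $\alpha$, and by fairness so is $\phi[t/x]$ for every
$t:\tau$ in $M_\beta$. So it is true at $\alpha$.
\item Let $\phi\imp\psi$ be in $L_\alpha$. It is in $L_\beta$ for all
$\beta$ near $\alpha$; fix such a $\beta$. If $\psi\in L_\beta$, then $\psi$
is true at $\beta$. Otherwise $\beta$ never removes the implication, and
infinitely many of its default steps decline the right premise of this
${\imp}L$ task. At those stages the right premise has a cut-free derivation,
so the left premise is unprovable. Jumping to it and continuing by default
gives points $\gamma$ arbitrarily near $\beta$ with $\phi\in R_\gamma$.
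Since truth is open, $\phi$ is false at $\beta$. Thus $\phi\imp\psi$ is true
at $\alpha$.
\end{itemize}
It follows that $S$ is refuted at the path that takes only default steps.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Structural Rules and Consistency}

Structural properties that precede cut-elimination in~\cite{cheney} now
follow from it, although without bounds on height.

\begin{corollary}
In both cut-free calculi, weakening and contraction are admissible, $\new L$
and $\new R$ are invertible, and $\Sigma;\Gamma,\phi\seq\phi,\Delta$ has a
derivation for every $\phi$. Neither calculus derives
$\cdot\,;\cdot\seq\bot$, even with cut.
\end{corollary}
\begin{proof}
The first assertions hold for validity and for topological validity, by
Lemma~\ref{lem:any} in the case of invertibility. Theorems~\ref{thm:main}
and~\ref{thm:int} transfer them to cut-free derivability.

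For consistency, soundness shows that it is enough to have one model, which
is also a topological model on one point. Nominal sets satisfy the basic
axioms~\cite{pitts}. Take infinite sets of names for the name types,
singletons for the data types, the abstraction sets of~\cite{gp} for the
abstraction types, and empty relations for the extra relation symbols.
\end{proof}

\subsection{Equivalence to Nominal Logic}\label{sec:equiv}

Pitts' axioms, as listed in~\cite{cheney}, state equivariance separately for
the built-in symbols and otherwise differ from those of
Section~\ref{sec:axioms} in two places. First, $F_3$ and $F_4$ are merged
into the classically equivalent $a\fresh b\leftrightarrow\neg(a\eq b)$.
Cheney's intuitionistic system $\mathit{INL}$ keeps them separate. Second,
$A_1$ and $A_2$ are merged into
\[
\abs{a}t\eq\abs{b}u\;\leftrightarrow\;
(a\eq b\wedge t\eq u)\vee(b\fresh t\wedge u\eq\sw{a}{b}t).
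\]
This is equivalent to $A_1$ and $A_2$ by symmetry of equality and the law
$\sw{a}{b}t\eq\sw{b}{a}t$. To obtain that law, note that $S_2$ and $S_3$
give $\sw{a}{b}b\eq a$. Then $E_2$ for the swapping symbol gives
$s\eq\sw{a}{b}\sw{a}{b}s\eq\sw{b}{a}\sw{a}{b}s$, and we put $s=\sw{a}{b}t$.

In $\mathit{NL}$ and $\mathit{INL}$ the quantifier $\new$ binds variables.
Write $\phi^*$ for the result of renaming these bound variables to
name-symbols. Our semantics does not distinguish $\phi$ from $\phi^*$.

For the next result only, we use the completeness theorems of G\"odel and
Kripke, in their many-sorted forms with explicit contexts and possibly empty
sorts (see~\cite{johnstone,tvd}). They say that a first-order sequent
holding in all models, respectively all Kripke models, of a set of sentences
is classically, respectively intuitionistically, provable from that set.

\begin{theorem}
Let $\Sigma$ declare only variables. Then $\Sigma;\Gamma\seq\Delta$ is
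provable in $\mathit{NL}$ if and only if $\Sigma;\Gamma^*\seq\Delta^*$ is
derivable in $\NLs$. The same holds for $\mathit{INL}$ and $\INLs$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}, we must show that $\mathit{NL}$ proves exactly
the valid sequents. The basic axioms hold in every model, $(Q)$ holds by
$(F)$ and Lemma~\ref{lem:any}, and first-order inference is sound by
Lemma~\ref{lem:terms}(2). Conversely, by induction on formulas, $(Q)$ proves
each formula equivalent to its first-order expansion. The expansion of a
valid sequent is provable from the basic axioms by G\"odel's theorem.

The intuitionistic argument is the same, using Theorem~\ref{thm:int} and
Kripke's theorem. Each basic axiom is the universal closure of an
implication between formulas free of $\imp$ and $\forall$. It therefore
holds at all points if and only if it holds classically in each $M_\alpha$.
In particular, a Kripke model of the basic axioms is a topological model,
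with the upward closed sets as open sets.
\end{proof}

\section{Conclusions}\label{sec:concl}

Cut-elimination for $\NLs$ follows from soundness and one fair search. The
syntactic proof has to carry swappings through derivations while controlling
their height. Here that work is done once, by the automorphism in
Lemma~\ref{lem:any}, which serves both rules for $\new$ in both soundness
and completeness.

The particular content of $S_1$, $F_2$--$F_4$ and $A_1$--$A_3$ played no
part in the proof of cut-elimination, so the theorem survives the removal of
any of them. We have not considered the variant over higher-order terms used
in~\cite{cheney05}, which would be a natural next case for the method.

\end{document}
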